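# Linear non-redundancy of ternary constraints: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a ternary relation over any finite domain has linear non-redundancy if and only if it has a Mal'tsev extension, or equivalently an Abelian one. Sufficiency was known. We prove necessity. We also give the first superlinear lower bounds for four test predicates from the literature: BCK, BoolBCK, $\mathrm{CYC}^*_m$ and $\mathrm{Cat}_5$.

## 1. Introduction

Let $R\subseteq D^r$ be a nonempty relation on a finite set. An instance of $\mathrm{CSP}(R)$ is *non-redundant* if, for each of its constraints, some assignment violates that constraint and no other. Let $\mathrm{NRD}(R,n)$ be the largest number of constraints in a non-redundant instance on $n$ variables [BCK]. Up to logarithmic factors, this parameter determines the size of CSP sparsifiers [BG]. Determining which relations have linear or near-linear non-redundancy is described in [BGJLW1] as the central open question of the area.

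An *extension* of $R$ is a relation $S\subseteq A^r$ with an injection $\sigma:D\to A$ such that $R=\sigma^{-1}(S)$.

- It is *Abelian* if $A$ is an Abelian group and $S$ is a coset of a subgroup of $A^r$.
- It is *Mal'tsev* if $S$ is preserved by an operation $p$ on $A$ with $p(x,y,y)=p(y,y,x)=x$.

### Previous results

A finite Mal'tsev extension gives $\mathrm{NRD}(R,n)=O(n)$ [BCK, Proposition 9]. Brakensiek, Guruswami and Putterman [BGP] proved that a ternary relation with any Mal'tsev extension has a finite Abelian one. They record as open whether linear non-redundancy forces a Mal'tsev extension. Classifications were known for binary relations and for Boolean ternary relations; see the account in [BC+].

No superlinear lower bound was known for any of the following predicates.

| Predicate | Definition | Previously known |
|---|---|---|
| BCK | permutations of $(0,1,2)$ other than the identity | $\Omega(n)$ and $O(n^{4/3})$ [BC+] |
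| BoolBCK | non-identity $3\times3$ permutation matrices | $\Omega(n)$ and $O(n^{3/2}\log^{5/2}n)$ [BC+] |
| $\mathrm{CYC}^*_m$, $m\ge3$ odd | nonzero $(x,y,z)\in\mathbb Z_m^3$ with $x+y+z=0$ and $y-x\in\{0,1\}$ | $\Omega(n)$ and $O(n^{m/(m-1)})$ [BGJLW1] |
| $\mathrm{Cat}_5$ | see Section 3 | a superlinear bound for a projection of its conditional version [BGJLW2] |

### New results

For $x\in D^3$, let $\chi(x)\in\mathbb Z^{\{1,2,3\}\times D}$ be the indicator vector of $\{(1,x_1),(2,x_2),(3,x_3)\}$. Let $\Lambda(R)$ be the integer span of $\chi(R)$.

**Theorem 1.** For a nonempty relation $R\subseteq D^3$ on a finite set, the following are equivalent.

- (a) $\mathrm{NRD}(R,n)=O(n)$.
- (b) Every $t\in D^3$ with $\chi(t)\in\Lambda(R)$ belongs to $R$.
- (c) $R$ has a finite Abelian extension.
- (d) $R$ has a possibly infinite Mal'tsev extension.

If these conditions fail, then $\mathrm{NRD}(R,n)/n\to\infty$.

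The new implication is (a)⇒(b). Condition (b) can be tested in polynomial time by integer linear algebra.

**Theorem 2.** Both $\mathrm{NRD}(\mathrm{BCK},n)$ and $\mathrm{NRD}(\mathrm{BoolBCK},n)$ are
$$\Omega\big(n\,(\log n/\log\log n)^{1/3}\big).$$
The non-redundancy of $\mathrm{Cat}_5$, and of $\mathrm{CYC}^*_m$ for each odd $m\ge3$, is $\omega(n)$.

We do not classify arities above three, and we do not determine the exponent of BCK.

### Method

Our construction has a parallel in the matrix method of Hoefnagel, Jacqmin and Janelidze [HJJ]. They write a closure condition on relations as a matrix with a distinguished column. They compare matrices by *reductions*, which may duplicate rows and reinterpret each row separately. They derive consequences one column at a time, and they test triviality by *linkages* between pairs of rows.

In this language, we want a matrix with many columns and few distinct entries per row that reduces to $(R\mid t)$, whichever column is distinguished. We obtain it from a locally confluent automaton. Read backwards, such an automaton resembles a column-by-column derivation governed by a linkage condition on pairs of rows.

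Section 4 realises all such automata on dense finite sets, uniformly over all duplications of rows. It uses Otto's acyclic groups [O] and an argument of Klíma and Polák [KP]. Section 5 constructs the automaton from a failure of (b).

## 2. Conventions

Fix $t\in D^r\setminus R$. A *system* is a nonempty finite set $E$ with $r$ partitions. It is *$q$-dense* if each partition has at most $|E|/q$ blocks.

A *witness* for $e\in E$ is a map $W:E\to R\cup\{t\}$ such that $W^{-1}(t)=\{e\}$ and, for each $c$, the $c$-th coordinate of $W$ is constant on each block of the $c$-th partition. In an *$(R\mid t)$-system*, every element has a witness. This is conditional non-redundancy in the sense of [BG].

Regard blocks as variables and elements as constraints. An $(R\mid t)$-system is then a non-redundant instance. It is also satisfiable, since every constraint can be given the same tuple of $R$. Disjoint copies therefore remain non-redundant. Thus a $q$-dense $(R\mid t)$-system with $M$ elements gives
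$$\mathrm{NRD}(R,n)\ \ge\ M\left\lfloor\frac{qn}{rM}\right\rfloor. \tag{1}$$
If such systems exist for all $q$, then $\mathrm{NRD}(R,n)/n\to\infty$. Our main task is the following theorem.

**Theorem 3.** Let $R\subseteq D^3$ and $t\notin R$, with $\chi(t)\in\Lambda(R)$. Then there is a $q$-dense $(R\mid t)$-system for every $q$.

We call the elements of $\mathbb Z_{2m}$ *positions*. Give the pair $\{y,y+1\}$ the colour $c(y)$, where $c(y)=1$ for even $y$ and $c(y)=2$ for odd $y$. The next lemma is standard; compare the treatment of binary relations in [BGJLW1].

**Lemma 4.** Let $m\ge2$, and let $T$ be a bipartite graph with sides $V_1,V_2$ and girth at least $2m$. For every edge $e$ there is a map $\mu_e:E(T)\to\mathbb Z_{2m}$ with $\mu_e^{-1}(0)=\{e\}$ that sends the edges at each vertex of $V_c$ into one pair of colour $c$.

*Proof.* Write $e=ab$ with $a\in V_1$. Let $d$ be the distance from $a$ in $T-e$, possibly infinite. Put $\mu_e(e)=0$. For every other edge put
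$$\mu_e(xx')=\min\{d(x)+1,\ d(x')+1,\ 2m-1\}.$$
If $d(x)<2m-1$, the edges at $x$ have values in $\{d(x),d(x)+1\}$, and this pair has the correct colour. Otherwise all edges at $x$ other than $e$ have value $2m-1$. The second case includes $b$, whose edges go into $\{2m-1,0\}$. ∎

## 3. An explicit construction

Up to renaming coordinates and their values,
$$\mathrm{Cat}_5=\{02101,\ 12011,\ 21012,\ 20122,\ 10220\}.$$
Put $t=01200$. If $t$ and these five tuples are placed in order around a hexagon, the five coordinates record its five non-crossing perfect matchings. Projection to the first three coordinates gives $(\mathrm{BCK}\mid012)$.

Consider the following array of tuples.

| $(i,j)$ | 0 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
| (0,0) | **01200** | 02101 | 12011 | 10220 | 20122 | 21012 |
| (1,0) | 10220 | 12011 | 12011 | 10220 | 20122 | 20122 |
| (0,1) | 02101 | 02101 | 12011 | 12011 | 12011 | 12011 |
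| (1,1) | 20122 | 21012 | 21012 | 21012 | 21012 | 20122 |

It has three properties.

1. The tuple $t$ occurs once, and all other entries belong to $\mathrm{Cat}_5$.
2. In every row, coordinate 1 agrees on the column pairs $01,23,45$. Coordinate 2 agrees on $12,34,50$. Coordinate 5 agrees on $03,12,45$.
3. In every column, each of coordinates 3 and 4 is independent of $i$ or independent of $j$.

**Lemma 5.** Let $(I,O)$ be $(\{1,2\},\{3\})$ or $(\{1,2,5\},\{3,4\})$. Let $E_0$ be a $q$-dense system with partitions indexed by $I$. Suppose that each $e\in E_0$ has a map $\mu_e:E_0\to\{0,\dots,5\}$ with $\mu_e^{-1}(0)=\{e\}$ that sends each block of partition $c$ into one of the pairs listed for $c$ in property 2.

Then the projection of $(\mathrm{Cat}_5\mid t)$ to $I\cup O$ has a $q$-dense system with $|E_0|\,q^{|O||E_0|}$ elements.

*Proof.* Take $E=E_0\times[q]^{E_0\times O}$.

- For $c\in I$, put $(f,g)$ and $(f',g)$ in one block when $f,f'$ share a block of partition $c$.
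- For $c\in O$, put $(f,g)$ and $(f,g')$ in one block when $g,g'$ agree outside the index $(f,c)$.

This system is $q$-dense.

Fix $(e,g_0)\in E$. Let $X$ be the set of $(f,c)\in E_0\times O$ for which coordinate $c$ of column $\mu_e(f)$ is independent of $i$, and let $Y$ be its complement. Put $i(g)=0$ if $g$ agrees with $g_0$ on $X$, and $i(g)=1$ otherwise. Define $j(g)$ in the same way using $Y$.

Send $(f,g)$ to the entry in row $(i(g),j(g))$ and column $\mu_e(f)$. By property 1, only $(e,g_0)$ goes to $t$. Property 2 gives consistency for $c\in I$. For $c\in O$, changing $g$ at $(f,c)$ can change only a bit on which coordinate $c$ of that column does not depend, by property 3. So this map is a witness. ∎

**The bounds for BCK and BoolBCK.** For a prime $q$, let $T$ be the incidence graph of points and non-vertical lines in $\mathbb F_q^2$. It is $q$-regular, has $q^3$ edges, and has girth at least 6. Partition its edges by their endpoint on each side. Lemma 4 with $m=3$, followed by Lemma 5, gives a $q$-dense $(\mathrm{BCK}\mid012)$-system with $q^{q^3+3}$ elements.

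For large $n$, take the largest prime $q$ with $3q^{q^3+2}\le n$. By Bertrand's postulate, $q=\Theta((\log n/\log\log n)^{1/3})$. Inequality (1) gives $\mathrm{NRD}(\mathrm{BCK},n)\ge qn/6$.

Replacing each variable by its three Boolean indicators shows that $\mathrm{NRD}(\mathrm{BoolBCK},3n)\ge\mathrm{NRD}(\mathrm{BCK},n)$. This proves the first assertion of Theorem 2.

For a general ternary relation, we replace the four rows of the array by the states of an automaton.

## 4. Realising confluent automata

An *automaton* over a finite alphabet $A$ is a finite set of states with a right action of $A^*$ and a start state $s$. We call it *confluent* if it satisfies the following conditions.

- **(A1)** $paa=pa$ for every state $p$ and letter $a$.
- **(A2)** The only cycles in the transition graph are loops, and no transition enters $s$.
- **(A3)** For all $p,a,b$ there is $z\in\{a,b\}^*$ with $paz=pbz$.

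These conditions are preserved when the action is pulled back along any map of alphabets.

**Proposition 6.** Given $A$ and positive integers $k,q$, there is a nonempty finite set $B$ with partitions $\pi_a$ $(a\in A)$, all of whose blocks have size at least $q$, with the following property. For every confluent automaton over $A$ with at most $k$ states, and every $g_0\in B$, there is a map $\varphi$ from $B$ to the states such that

- $\varphi^{-1}(s)=\{g_0\}$, and
- $\varphi(g)a=\varphi(g')a$ whenever $g,g'$ share a block of $\pi_a$.

Throughout, *subword* means subsequence. Write $w\equiv_k w'$ if $w,w'$ have the same subwords of length at most $k$. This is a congruence on $A^*$. The next lemma is due to Klíma and Polák [KP]; we include a proof.

**Lemma 7.** In a confluent automaton, suppose at most $k$ states are reachable from $p$, counting $p$. If $w\equiv_k w'$, then $pw=pw'$.

*Proof.* We use induction on $k$. If no letter of $w$ moves $p$, the same holds for $w'$, and we are done. This covers $k=1$.

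Otherwise let $a$ and $b$ be the first letters of $w$ and $w'$, respectively, that move $p$. By (A2), at most $k-1$ states are reachable from each of $pa$ and $pb$.

Write $a\backslash w$ for the suffix after the first occurrence of $a$. Then $a\backslash w\equiv_{k-1}a\backslash w'$, and likewise for $b$. Put $u=a\backslash w$ and $v=b\backslash w'$, so that $pw=pau$ and $pw'=pbv$. If $a=b$, the induction hypothesis finishes the proof.

If $a\ne b$, then $b(b\backslash w)$ is a subword of $u$, and $a(a\backslash w')$ is a subword of $v$. Writing $P$ for the set of subwords of length at most $k-1$, we get
$$P(u)\supseteq P(bv)\supseteq P(v)\supseteq P(au)\supseteq P(u).$$
Hence $zu\equiv_{k-1}u\equiv_{k-1}v$ for all $z\in\{a,b\}^*$. Choose $z$ by (A3). By induction, $pau=pazu=pbzu=pbv$. ∎

Let $G$ be a group generated by a set $X$ of distinct nontrivial involutions. A *coset cycle* of length $n\ge2$ is a cyclic sequence $(g_i,\alpha_i)$, with $\alpha_i\subseteq X$, such that for all $i$,
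$$g_{i+1}\in g_i\langle\alpha_i\rangle,\qquad g_i\langle\alpha_{i-1}\cap\alpha_i\rangle\ \cap\ g_{i+1}\langle\alpha_i\cap\alpha_{i+1}\rangle=\varnothing.$$

**Otto's theorem** ([O]; see also [CO, Lemma 3.3]). For every finite $X$ and every $N$, there is a finite such group with no coset cycle of length at most $N$.

*Proof of Proposition 6.* Let $N$ be $k$ times the number of words over $A$ of length at most $k$. Apply Otto's theorem with $X=A\times[q]$. For $\alpha\subseteq A$, put $G_\alpha=\langle\alpha\times[q]\rangle$, and write $G_a=G_{\{a\}}$. Take $B=G$, and let $\pi_a$ consist of the cosets $gG_a$.

Let $F$ be the free product of the groups $G_a$, with its natural map onto $G$. Let $F_\alpha$ be generated by the factors indexed by $\alpha$.

*Step 1. If $1\le n\le N$, $h_i\in G_{\alpha_i}$ and $h_1\cdots h_n=1$, then the $h_i$ have lifts in $F_{\alpha_i}$ whose product is 1.*

This is clear for $n=1$. For $n\ge2$, the partial products do not form a coset cycle. So for some $i$, with indices read cyclically,
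$$h_i=xy,\qquad x\in G_{\alpha_{i-1}\cap\alpha_i},\quad y\in G_{\alpha_i\cap\alpha_{i+1}}.$$
If $n=2$, then $h_1\in G_{\alpha_1\cap\alpha_2}$. Take a lift in $F_{\alpha_1\cap\alpha_2}$ and its inverse.

If $n\ge3$, rotate the product so that $1<i<n$. Choose lifts $\hat x\in F_{\alpha_{i-1}\cap\alpha_i}$ and $\hat y\in F_{\alpha_i\cap\alpha_{i+1}}$. Apply induction after replacing $h_{i-1},h_i,h_{i+1}$ by $h_{i-1}x,\ yh_{i+1}$. If these two factors lift to $U,V$, replace them by $U\hat x^{-1},\ \hat x\hat y,\ \hat y^{-1}V$. This proves Step 1.

Say that $a_1\cdots a_n$ *reaches* $g$ if $g\in G_{a_1}\cdots G_{a_n}$. Call a word *short* if it has length at most $k$ and no two consecutive letters are equal. Let $\mathrm{Sub}(w)$ be the set of short subwords of $w$.

*Step 2. Each $g$ is reached by a word $w_g$ such that $\mathrm{Sub}(w_g)\subseteq\mathrm{Sub}(w)$ for every $w$ reaching $g$.*

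The words that avoid a nonempty short word $u=a_1\cdots a_j$ as a subword are exactly those in
$$L_u=(A\setminus\{a_1\})^*\cdots(A\setminus\{a_j\})^*.$$
To factor an avoiding word, match $u$ greedily and cut just before each matched letter. Conversely, in a word of $L_u$, any embedding of $u$ would by induction put $a_i$ in a factor of index greater than $i$. This is impossible for $i=j$.

List the short words that are avoided by some word reaching $g$. Suppose $w$ reaches $g$ and avoids the first $\ell\ge1$ of them, and let $u=a_1\cdots a_j$ be the next. Take the common refinement of the $\ell$ factorisations of $w$. It has $p\le\ell k$ factors; let their sets of letters be $\beta_1,\dots,\beta_p$. Every word of $L'=\beta_1^*\cdots\beta_p^*$ avoids the first $\ell$ words. Also,
$$g\in G_{\beta_1}\cdots G_{\beta_p}\ \cap\ G_{A\setminus\{a_1\}}\cdots G_{A\setminus\{a_j\}}.$$
Since $p+j\le N$, Step 1 gives a single lift of $g$ that lies in both corresponding products in $F$. Consider the sequence of factor indices in its free-product normal form. This word reaches $g$. It belongs to $L'\cap L_u$, since reduction to normal form only passes to subwords. It therefore avoids the first $\ell+1$ words. Induction proves Step 2.

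*Step 3. Definition of $\varphi$.*

First, $\mathrm{Sub}(w)=\mathrm{Sub}(w')$ implies $sw=sw'$. Indeed, repeat every letter of both words $k$ times. This preserves their actions by (A1) and makes them $\equiv_k$-equivalent, so Lemma 7 applies.

If $g'\in gG_a$, then $w_ga$ reaches $g'$. Therefore
$$\mathrm{Sub}(w_{g'}a)\subseteq\mathrm{Sub}(w_gaa)=\mathrm{Sub}(w_ga).$$
Equality follows by symmetry, so $sw_{g'}a=sw_ga$. Finally, $w_g$ is empty exactly when $g=1$. By (A2), the map $\varphi(g)=s\,w_{g_0^{-1}g}$ has both required properties. ∎

## 5. From a lattice relation to an automaton

Throughout this section, $R\subseteq D^3$, $t\notin R$ and $\chi(t)\in\Lambda(R)$.

**Proposition 8.** There are $m\ge2$, a confluent automaton over $\mathbb Z_{2m}$, and tuples $\tau(p,y)\in R\cup\{t\}$, indexed by states and positions, such that:

- **(T1)** $\tau(p,y)=t$ exactly when $(p,y)=(s,0)$;
- **(T2)** $\tau(p,y)$ and $\tau(p,y+1)$ agree in coordinate $c(y)$;
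- **(T3)** $\tau(p,y)$ and $\tau(py,y)$ agree in coordinate 3.

### 5.1 Galleries

A *step of colour $c$* is a triple $(x,c,x')$ with $x,x'\in R$ and $x_c=x'_c$. A *gallery* is a walk made of steps, possibly empty. Its *head* is its starting tuple. An *$I$-gallery* uses only colours in $I$. The two-colour galleries correspond to the linkages of [HJJ].

A *move* replaces a contiguous $I$-gallery, where $|I|=2$, by another $I$-gallery with the same endpoints. Either may be empty. Write $\simeq$ for the equivalence generated by moves, and $\gamma^{-1}$ for the reverse of $\gamma$. The classes of closed galleries at any fixed tuple form a group.

The next lemma relates the lattice condition to commutators. This use of the fundamental group also underlies [BGP].

**Lemma 9.** There are $t^1,t^2,t^3\in R$ with $t^c_c=t_c$, and $\{i,j\}$-galleries $\gamma_{ij}$ from $t^i$ to $t^j$ for $ij=31,12,23$, such that
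$$\gamma_{31}\gamma_{12}\gamma_{23}\ \simeq\ \lambda_1\cdots\lambda_\ell\,\lambda_1^{-1}\cdots\lambda_\ell^{-1}$$
for some $\ell\ge1$ and closed galleries $\lambda_i$ at $t^3$.

*Proof.* Every additive function that vanishes on $\chi(R)$ vanishes on $\chi(t)$. In particular, each $t_c$ occurs in coordinate $c$ of some $t^c\in R$.

Let $K$ be the set of tuples reachable from $t^i$ by $\{i,j\}$-galleries, with projections $K_i,K_j$. The function $[x_i\in K_i]-[x_j\in K_j]$ vanishes on $R$, and hence on $t$. Thus $t_j\in K_j$, so $t^j\in K$. This gives $\gamma_{ij}$. Put $\omega=\gamma_{31}\gamma_{12}\gamma_{23}$.

Let $\Pi$ be the group of closed galleries at $t^3$. For each $x$ in the component of $t^3$, choose a gallery $p_x$ from $t^3$ to $x$. For a gallery $\gamma$ from $x$ to $x'$ in this component, let $\psi(\gamma)$ be the class of $p_x\gamma p_{x'}^{-1}$ in the abelianisation $\Pi^{\mathrm{ab}}$. Put $\psi=0$ on other components.

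The function $\psi$ is additive and vanishes on closed two-colour galleries. So there are functions $h_{ij}:R\to\Pi^{\mathrm{ab}}$ with $\psi(\gamma)=h_{ij}(x')-h_{ij}(x)$ for every $\{i,j\}$-gallery $\gamma$ from $x$ to $x'$.

A step of colour 1 changes $h_{31}$ and $h_{12}$ by the same amount. Hence $h_{31}(x)-h_{12}(x)=f_1(x_1)$ for some function $f_1$. Similarly,
$$h_{12}(x)-h_{23}(x)=f_2(x_2),\qquad h_{23}(x)-h_{31}(x)=f_3(x_3).$$
The sum $\sum_c f_c(x_c)$ vanishes on $R$, and hence on $t$. Therefore
$$\psi(\omega)=f_1(t_1)+f_2(t_2)+f_3(t_3)=0.$$

Thus $\omega$ is a product of commutators $xyx^{-1}y^{-1}$ in $\Pi$. For each commutator, list the three elements $x,\ y,\ x^{-1}y^{-1}$. Their product is the commutator, and the product of their inverses in the same order is 1. Concatenating these lists gives the $\lambda_i$. ∎

### 5.2 Nodes and rings

A *tail* is a gallery ending at $t^3$. Let $\varepsilon$ be the empty tail. For a tail $u$ and a set $I$ of colours, obtain $u\cdot I$ by deleting the longest initial $I$-gallery. Write $u\cdot c=u\cdot\{c\}$, and let words of colours act letter by letter.

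A *node* is a pair $\nu=(\nu^-,\nu^+)$ of tails with the same head. Obtain $\nu\cdot I$ by deleting their longest **common** initial $I$-gallery. Colours and words act on nodes accordingly. We use the following terms.

- A node is *trivial* if its two tails are equal. Its *reverse* is $(\nu^+,\nu^-)$.
- The *core* of $\nu$ is $\nu\cdot\{1,2,3\}$.
- A *fork* is a nontrivial node equal to its core.
- A fork has *type $I$*, where $|I|=2$, if $\nu^-\cdot I=\nu^+\cdot I$.
- A *wall* is a node whose core is a fork with no type.

If $u,v$ differ by one move, then $(u,v)$ is not a wall. To see this, delete the prefix preceding the move. This leaves $u',v'$ with $u'\cdot I=v'\cdot I$. If $u'\ne v'$, any common first step must have its colour in $I$, and deleting that step preserves the equality.

A *ring* is a map $J$ from $\mathbb Z_{2m}$ to nodes such that, for all $y$:

- **(R1)** $J(y)^+\cdot\{c(y),3\}=J(y+1)^-\cdot\{c(y),3\}$;
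- **(R2)** if $J(y)$ is a wall, then the core of $J(y+m)$ is the reverse of the core of $J(y)$.

**Lemma 10.** There are integers $m>L\ge1$ and a ring $J_0$, with all tails of length at most $L$, such that $J_0(0)=(\varepsilon,\varepsilon)$ and the cyclic sequence
$$t,\ \operatorname{head}J_0(1),\ \dots,\ \operatorname{head}J_0(2m-1)$$
has the agreement property in (T2).

*Proof.* We list the nodes in order. Begin with $(\varepsilon,\varepsilon)$ at position 0 and $(\gamma_{31}^{-1},\gamma_{31}^{-1})$ at position 1. The second tail of the last node written is the *current tail* $u$. *Padding* means writing $(u,u)$. Continue as follows.

1. For $i=1,\dots,\ell$, write and mark the node $(u,u\lambda_i)$.
2. For $i=1,\dots,\ell$, let $u$ be the current tail. Pass from $u$ to $u\lambda_i^{-1}\lambda_i$ by moves, writing the node (old tail, new tail) for each move. Then write and mark $(u\lambda_i^{-1}\lambda_i,\ u\lambda_i^{-1})$.
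3. By Lemma 9, the current tail is now equivalent to $\gamma_{12}\gamma_{23}$. Pass to that tail by moves, again writing one node per move.
4. Delete the steps of $\gamma_{12}$ one at a time, writing the trivial node of each new tail. Before deleting a step, pad if necessary so that the next pair of positions has that step's colour.

Use padding to put each marked node at an even position, and to make the total length even. Then insert an even number of padding nodes after each marked node, so that all $2\ell$ cyclic gaps between marked nodes are equal. These insertions preserve the parity of all positions and introduce no new tails. We may therefore take the total length to be $2m$ with $m>L$.

Across any pair of positions not containing 0, the two facing tails are equal or differ by an initial step of that pair's colour. This gives (R1) and the agreement of heads there. Next to position 0, (R1) holds because
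$$\gamma_{31}^{-1}\cdot\{1,3\}=\varepsilon=\gamma_{23}\cdot\{2,3\}.$$
The heads at positions $1$ and $-1$ are $t^1$ and $t^2$, which agree with $t$ as required.

Only marked nodes can be walls. The $i$-th and $(\ell+i)$-th marked nodes are antipodal, and their cores are $(\varepsilon,\lambda_i)$ and $(\lambda_i,\varepsilon)$. This proves (R2). ∎

### 5.3 The transitions

From now on, all tails have length at most $L$. Since $m>L$, an alternating word of length $m$ in the colours 1 and 2 acts as $\cdot\{1,2\}$, on both tails and nodes.

**Normalising.** A node $\nu$ is *normal* if $\nu\cdot3=\nu$ and $\nu$ is not a fork of type $\{1,3\}$ or $\{2,3\}$.

For a position $y$, define $\rho_y(\nu)$ as follows. Let $(u,v)=\nu\cdot3$. If this node is normal, return it. Otherwise it is a fork of type $\{d,3\}$; take the least such $d\in\{1,2\}$. Return $(w\cdot3,w\cdot3)$, where $w=v$ if $c(y)\ne d$, and $w=u$ if $c(y)=d$.

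The result is normal, and $\rho_y$ fixes normal nodes. The map $\rho_y$ preserves:

- **(N1)** the third coordinate of the head;
- **(N2)** the two tails $\nu^+\cdot\{c(y),3\}$ and $\nu^-\cdot\{c(y-1),3\}$;
- **(N3)** whether the node is a wall and, if it is, its core.

For (N2), observe that the only tail that is replaced by the other faces the pair of colour $d$. In that case $u\cdot\{d,3\}=v\cdot\{d,3\}$.

**Spreading.** Let $\nu=(u,v)$ be normal and let $y$ be a position. For $1\le j\le m$, let $w_j^\pm$ be the colour word of the walk $y,\ y\pm1,\ \dots,\ y\pm j$.

- If $\nu$ is a fork of type $\{1,2\}$, put $u_j=u\cdot w_j^-$ and $v_j=v\cdot w_j^+$.
- Otherwise put $u_j=(\nu\cdot w_j^-)^-$ and $v_j=(\nu\cdot w_j^+)^+$.

Define $J=S(\nu,y)$ by
$$J(y)=\nu,\qquad J(y+m)=(v_m,u_m),$$
$$J(y+j)=(v_j,v_j),\qquad J(y-j)=(u_j,u_j)\qquad(0<j<m).$$

In the first case $u_m=v_m$. In the second case $J(y+m)$ is the reverse of $\nu\cdot\{1,2\}$. So $J(y+m)$ is a node and (R2) holds. Across each pair of positions, the facing tails differ only by initial steps of that pair's colour. Hence (R1) holds, and the heads have the agreement property in (T2).

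**The automaton.** Its states are the finitely many rings $S(\nu,y)$ with $\nu$ normal, together with a separate start state $s$ carrying the ring $J_0$. Two descriptions $S(\nu,y)$ of the same ring give the same state. The transitions are
$$Jy=S\big(\rho_y(J(y)),\,y\big).$$
Put $\tau(J,y)=\operatorname{head}J(y)$, except that $\tau(s,0)=t$.

We have already checked (T2), and (T1) is immediate. Property (T3) follows from (N1) and $t^3_3=t_3$. Property (A1) holds because $\rho_y$ fixes normal nodes. It remains to prove (A2) and (A3).

### 5.4 Acyclicity and confluence

Give the node $(u,v)$ the *height* $2\max(|u|,|v|)+[u\ne v]$. Give a ring the maximum height of its nodes. Normalising does not increase height, and $S(\nu,y)$ has the same height as $\nu$. The *sink* is the ring all of whose nodes are $(\varepsilon,\varepsilon)$.

**Lemma 11.** Let $J=S(\nu,y)$ and $z\ne y$. Either $Jz$ has smaller height than $J$, or $Jz=J$ and one of the following holds.

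1. $J$ is the sink.
2. The positions $y,z$ form a pair of colour $c$, and $\nu=(u,u)$ with $u\cdot\{c,3\}=u$.
3. $z=y+m$, and $\nu$ is both a fork and a wall.

*Proof.* Suppose the height does not decrease. Then $J(z)$ has the same height as $\nu$.

Suppose first that $\nu$ is nontrivial. Then $J(z)$ is nontrivial. So $z=y+m$, the node $\nu$ is not a fork of type $\{1,2\}$, and $\nu\cdot\{1,2\}=\nu$. Since $\nu$ is normal, it must be a fork with no type. Spreading such a fork deletes no steps, so spreading its reverse from $y+m$ gives $J$ again. This is case 3.

Now let $\nu=(u,u)$, and let $w$ be the colour word of a shortest walk from $y$ to $z$. Then $u\cdot w=u=u\cdot3$. If $|w|\ge2$, all three colours fix $u$. So $u=\varepsilon$, which is case 1.

Otherwise $w$ is a single colour $c$, and $u\cdot c=u$. Shortest walks from $y$ and from $z$ to any position can be chosen so that their colour words differ by an initial $c$. Hence $S(\nu,z)=S(\nu,y)$. This is case 2. ∎

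No transition enters $s$, so Lemma 11 and (A1) prove (A2).

For (A3), fix a state $J$ and distinct letters $y,z$. By (A2), a sufficiently high power of $yz$ takes every state to one fixed by both letters. It is therefore enough to show that only one such state $K$ is reachable from $J$ using $y$ and $z$. Any such $K$ has the form $S(\nu,y)$ and falls under one of the three cases of Lemma 11.

*Adjacent positions.* Assume $z=y+1$, and put $c=c(y)$. By (R1), we may define
$$\iota(J)=J(y)^+\cdot\{c,3\}=J(z)^-\cdot\{c,3\}.$$
By (N2), both letters preserve $\iota$. Only cases 1 and 2 can occur. In either case $K=S((u,u),y)$ with $u=\iota(K)=\iota(J)$.

*Antipodal positions.* By (N3) and (R2), both letters preserve whether the node at $y$ is a wall, and preserve its core if it is. Only cases 1 and 3 can occur. If $J(y)$ is a wall with core $\kappa$, then $K=S(\kappa,y)$. Otherwise $K$ is the sink.

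*All other pairs.* Only case 1 can occur, so $K$ is the sink.

This proves (A3) and completes the proof of Proposition 8. ∎

## 6. Proofs of the theorems

**Proof of Theorem 3.** Take $m$, the automaton and $\tau$ from Proposition 8, and let $k$ be the number of states. Given $q\ge2$, choose a finite $q$-regular bipartite graph $T$ of girth at least $2m$, with sides $V_1,V_2$. The bipartite double cover of a regular graph of large girth [ES] will do.

Apply Proposition 6 with $A=E(T)$ to obtain $B$ and its partitions $\pi_f$. Define three partitions of $E=E(T)\times B$.

- For $c=1,2$, put $(f,g)$ and $(f',g)$ in one block when $f,f'$ have the same endpoint in $V_c$.
- For $c=3$, put $(f,g)$ and $(f,g')$ in one block when $g,g'$ share a block of $\pi_f$.

Every block has at least $q$ elements, so the system is $q$-dense.

Fix $(e,g_0)\in E$, and take $\mu_e$ from Lemma 4. Let each letter $f\in E(T)$ act on the automaton as $\mu_e(f)$. Take the map $\varphi$ that Proposition 6 gives for this automaton and $g_0$. Define
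$$W(f,g)=\tau\big(\varphi(g),\mu_e(f)\big).$$

By (T1), $W(f,g)=t$ exactly when $(f,g)=(e,g_0)$. By (T2) and Lemma 4, the first two coordinates are constant on their blocks. By (T3), the third coordinate depends only on $f$ and the state $\varphi(g)\mu_e(f)$. That state is constant on each block of $\pi_f$. Hence $W$ is a witness for $(e,g_0)$. ∎

**Proof of Theorem 1.** If (b) fails, Theorem 3 and (1) give $\mathrm{NRD}(R,n)/n\to\infty$. In particular, (a) implies (b).

Assume (b). Finitely generated Abelian groups are residually finite. So there is $N\ge2$ such that none of the finitely many vectors $\chi(t)$ with $t\notin R$ lies in $\Lambda(R)$ modulo $N$. Embed $D$ as the standard basis of $A=\mathbb Z_N^D$. The image of $\Lambda(R)$ in $A^3$ is then an Abelian extension of $R$. This proves (c).

The operation $x-y+z$ shows that (c) implies (d). Finally, (d) implies (c) by [BGP], and (c) implies (a) by [BCK]. ∎

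**Completion of the proof of Theorem 2.** For odd $m$, the two families $(x,x,-2x)$ and $(x,x+1,-2x-1)$, with $x\in\mathbb Z_m$, have the same sum of indicator vectors. Their union is $\mathrm{CYC}^*_m\cup\{000\}$, and $000$ occurs once. So condition (b) fails for $\mathrm{CYC}^*_m$, and Theorem 1 applies.

For $\mathrm{Cat}_5$, return to the array in Section 3. Read coordinates 1, 2 and 5 down column $y$. This gives a triple $C_y$ over the domain $\{0,1,2\}^4$. The six triples are distinct, as the first row shows. Every pair listed in property 2 joins an even column to an odd one, so
$$\sum_{y=0}^5(-1)^y\chi(C_y)=0.$$
Theorem 3 therefore gives $q$-dense $(\{C_1,\dots,C_5\}\mid C_0)$-systems for all $q$. Their witnesses are the maps $\mu_e$ required by Lemma 5 with $I=\{1,2,5\}$. That lemma and (1) give $\mathrm{NRD}(\mathrm{Cat}_5,n)=\omega(n)$. ∎

## References

- **[BC+]** J. Brakensiek, D. Conlon, V. Guruswami, X. He, J. Nie, M. Sankar, H.-H. H. Yu. *Upper bounds for CSP non-redundancy via locally decodable codes.* arXiv:2610.38664.
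- **[BCK]** C. Bessiere, C. Carbonnel, G. Katsirelos. *Chain length and CSPs learnable with few queries.* AAAI 2020.
- **[BG]** J. Brakensiek, V. Guruswami. *Redundancy is all you need.* STOC 2025; arXiv:2411.03451.
- **[BGJLW1]** J. Brakensiek, V. Guruswami, B. M. P. Jansen, V. Lagerkvist, M. Wahlström. *The richness of CSP non-redundancy.* arXiv:2507.07942.
- **[BGJLW2]** The same authors. *Super-linear lower bounds for CSP non-redundancy via shrinking instances.* arXiv:2605.19055.
- **[BGP]** J. Brakensiek, V. Guruswami, A. Putterman. *The reach of Abelian covers in hypergraphs.* arXiv:2609.36761.
- **[CO]** F. Canavoi, M. Otto. *Cayley structures and common knowledge.* arXiv:1909.11521.
- **[ES]** P. Erdős, H. Sachs. *Reguläre Graphen gegebener Taillenweite mit minimaler Knotenzahl.* Wiss. Z. Univ. Halle, Math.-Nat. 12 (1963).
- **[HJJ]** M. Hoefnagel, P.-A. Jacqmin, Z. Janelidze. *The matrix taxonomy of finitely complete categories.* arXiv:2010.16226.
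- **[KP]** O. Klíma, L. Polák. *Alternative automata characterization of piecewise testable languages.* DLT 2013, 289–300.
- **[O]** M. Otto. *Highly acyclic groups, hypergraph covers, and the guarded fragment.* J. ACM 59 (2012). See also *Acyclicity in finite groups and groupoids*, arXiv:1806.08664.
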